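\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,algorithmic,fullpage}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Randomized Buyback under Matroid Intersection:\\ from $4k$ to $\eu k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the buyback problem bids arrive online, the bids that are held must form a feasible set, and a held bid can be canceled for $f$ times its value. Under $k$ matroid constraints the best deterministic competitive ratio is $(4+o(1))(1+f)k$. We show that randomization lowers the leading constant to $c(f)=1/\max_{x\ge0}x((1+f)\eu^{-x}-f)$. For free cancellation this replaces $4k$ by $\eu k$, and the same bound holds for all nonnegative submodular utilities. For independent sets in $(k+1)$-claw-free graphs, which include $k$-dimensional matchings, we obtain the ratio $c(f)k$ for every $k$. For these graphs we prove that the constant $c(f)$ is optimal for every $f$. Finally, for matchings in simple graphs and in linear $k$-uniform hypergraphs, the optimal ratio as $f\to\infty$ is $(1+o(1))\ln f$, whatever the fixed value of $k$.
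\end{abstract}

\section{Introduction}\label{s:intro}
A seller who must answer each bid at once, and who knows nothing about later bids, needs some way to undo an early commitment. The buyback model provides one. The seller always holds a set from a downward closed family, and may drop a held bid by paying $f$ times its value. Rejected and dropped bids are lost. The case $f=0$ is also called preemption or free disposal.

Ashwinkumar \cite{A11} settled the deterministic problem for an intersection of $k$ matroids. The optimal ratio is
\begin{equation}\label{eq:det}
k(1+f)\Big(1+\sqrt{1-\tfrac1{k(1+f)}}\Big)^2=(4+o(1))(1+f)k,
\end{equation}
and the hard instances are $k$-dimensional matchings. The factor $k$ is also lost by the offline greedy algorithm, so $4(1+f)$ is the additional price of working online. This paper asks how much of that price a randomized algorithm has to pay.

\subsubsection{Selling advertisements in advance} The model is due to Babaioff, Hartline and Kleinberg \cite{BHK09} and Constantin et al.\ \cite{CFMP09}. For a single item or a single matroid, Ashwinkumar and Kleinberg \cite{AK09} showed that the optimal randomized ratio is the root $\rho\ge1$ of $\rho-\ln\rho=1+\ln(1+f)$. Ekbatani, Feng and Niazadeh \cite{EFN22} found the optimal fractional ratio for bipartite matching with vertex arrivals.

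\subsubsection{Preemptive matching} For weighted matching with edge arrivals and $f=0$, formula \eqref{eq:det} gives $5.828$. Epstein et al.\ \cite{ELSW13} reached $5.356$ by rounding weights to a randomly shifted geometric grid. For $k$ constraints that method needs a grid ratio larger than $k$, and its guarantee is of order $k\log k$. Assadi, Jiang and Xiang \cite{AJX26} recently proved that no randomized algorithm beats $2$, even for unweighted matching.

\subsubsection{Streaming and submodular utilities} The constant $4$ reappears for submodular utilities with preemption \cite{BFS15}. The ratio $4k$ is achieved for monotone functions in \cite{CK15,CGQ15}, and $4k+2-o(1)$ for nonnegative functions in \cite{FKK18}. Streaming algorithms can do better for matchings \cite{PS17} and for two matroids \cite{GJS21}, but they store an infeasible set and choose from it at the end. We know of no earlier preemptive algorithm for $k$ matroids with a leading constant below $4$.

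\subsubsection{Conflict graphs} In admission control, feasibility often means that no two held requests conflict. The conflict graph is \emph{$(k+1)$-claw-free} if no vertex has $k+1$ pairwise nonadjacent neighbors. This holds whenever each request needs at most $k$ unit-capacity resources. In particular the deterministic lower bound \eqref{eq:det} applies to these graphs.

\subsubsection{Our Contributions} Define
\[
\varphi(x)=(1+f)\eu^{-x}-f,\qquad \gamma=\max_{x\ge0}x\varphi(x),\qquad c(f)=1/\gamma .
\]
Then $c(0)=\eu$ and $f\le c(f)<4(1+f)$.
\begin{enumerate}
\item For $k$ arbitrary matroids and fixed $f$ we give a polynomial time algorithm with ratio $c(f)k+O(\sqrt{k\log k})$ (Theorem \ref{t:matroid}). For $f=0$ the ratio extends to nonnegative submodular utilities (Theorem \ref{t:submod}).
\item For $(k+1)$-claw-free graphs we determine the optimal randomized ratio up to a factor $1+o(1)$, for every $f$. It is at most $c(f)k$ (Theorem \ref{t:graph}) and at least $(c(f)-o(1))k$ (Theorem \ref{t:lower}).
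\item For matchings in linear $k$-uniform hypergraphs, including simple graphs, the optimal ratio is $(1+o(1))\ln f$ as $f\to\infty$ with $k$ fixed (Theorem \ref{t:large}). To leading order this is the ratio for a single item.
\end{enumerate}

These results do not settle the randomized problem for matroids. The lower bound is for claw-free graphs, and we do not show that $c(f)$ is optimal for $k$ matroids. Theorem \ref{t:matroid} improves on \eqref{eq:det} only for large $k$. For graph matching with $f=0$, our bound $2\eu$ is slightly worse than that of \cite{ELSW13}.

Several ingredients come from earlier work. The residual weights in Algorithm 1 are those of the local ratio method \cite{AADK02,PS17}. Algorithm 2 uses exponential prices \cite{AAP93} and a discrete analogue of matroid water levels \cite{HJPSZ24}. Sampling at a rate of order $1/k$ appears in \cite{FKK18}, and hiding an independent set among decoys is a standard device \cite{HIMT02}. Theorem \ref{t:large} combines the random shift of \cite{AK09,ELSW13} with the rounding rule of \cite{BSVW24}. The new steps are the averaging argument that produces $c(f)$, the second moment estimate that carries it to matroids, and the random graph on which it is tight.

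\section{Preliminaries}\label{s:prelim}
\subsection{Model}
Elements $v$ with weights $w_v>0$ arrive one at a time. The instance and its order are fixed before the algorithm flips its coins. The algorithm sees the constraints only on elements that have arrived. It accepts or rejects each element on arrival, may cancel held elements at any time, and must keep the held set feasible. If $A$ is the set of elements ever accepted and $S$ is the set held at the end, the utility is
\[
w(S)-f\,w(A\setminus S)=(1+f)\,w(S)-f\,w(A).
\]
An algorithm has ratio $c$ if its expected utility is always at least $\OPT/c$, where $\OPT$ is the largest weight of a feasible set.

The feasible sets are either the independent sets of a graph or the common independent sets of matroids $\mathcal M_1,\dots,\mathcal M_k$, with $k\ge2$. We write $r_i$ and $\spn_i$ for rank and span in $\mathcal M_i$. Loops are discarded.

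Let $b$ be a maximizer of $x\varphi(x)$. The derivative $(1+f)(1-x)\eu^{-x}-f$ is positive at $0$ and negative for $x>1$, so $0<b\le1$. We use Harris's inequality \cite{H60}: if a random set $R$ contains its elements independently, and $g,h$ are nonincreasing real functions of $R$, then $\E[gh]\ge\E[g]\,\E[h]$.

\subsection{Algorithms}
\begin{figure}[t]
\begin{minipage}[t]{0.47\linewidth}
{\bf Algorithm 1: Conflict graphs}
\begin{algorithmic}[1]
\FORALL{arriving vertices $v$}
\STATE Let $N^-(v)$ be its earlier neighbors, whether held or not.
\STATE $g_v=\max\{0,\,w_v-\sum_{u\in N^-(v)}g_u\}$.
\STATE With probability $p_v=b\,g_v/w_v$, cancel the held neighbors of $v$ and accept $v$.
\ENDFOR
\end{algorithmic}
\end{minipage}\hfill
\begin{minipage}[t]{0.5\linewidth}
{\bf Algorithm 2: $k$ matroids}
\begin{algorithmic}[1]
\STATE $L=R=\emptyset$.
\FORALL{arriving elements $v$}
\IF{$\pi(v)<k\,w_v$}
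\STATE Add $v$ to $L$.
\STATE With probability $q=b/k$, add $v$ to $R$.
\ENDIF
\STATE Hold exactly the unblocked elements of $R$.
\ENDFOR
\end{algorithmic}
\end{minipage}
\caption{The two algorithms. All coins are independent.}\label{fig:alg}
\end{figure}

Both algorithms in Figure \ref{fig:alg} compute sampling probabilities without looking at earlier coins. Algorithm 2 needs some notation. Put
\[
\eps=\sqrt{\frac{\ln k}{k}},\qquad \psi(j)=\frac{(1+\eps)^j-1}{\eps}\quad(j=0,1,\dots).
\]
Thus $\psi(j)\ge j$ and $\psi(j)-\psi(j-1)=1+\eps\psi(j-1)$.

The algorithm keeps a deterministic \emph{list} $L$. For $\theta>0$ let $L_\theta=\{u\in L:w_u\ge\theta\}$. For each $i$ and $\theta$, split $L_\theta$ into \emph{layers} $B_1,B_2,\dots$ by first fit: in order of arrival, each element joins the first layer that does not span it in $\mathcal M_i$. The layers are independent sets and only grow. The \emph{depth} $d_{i,\theta}(v)$ is the largest $j\ge0$ such that each of $B_1,\dots,B_j$ spans $v$ just before $v$ is processed. An element of $L_\theta$ therefore lies in layer $d_{i,\theta}(v)+1$. The \emph{price} of $v$ is
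\[
\pi(v)=\sum_{i=1}^k\int_0^{w_v}\psi\big(d_{i,\theta}(v)\big)\,d\theta .
\]
There are at most $|L|+1$ different sets $L_\theta$, so prices can be computed in polynomial time.

Write $u\succ v$ if $u$ is heavier than $v$, with ties won by the earlier element. Call $v$ \emph{blocked in $\mathcal M_i$} if $v\in\spn_i\{u\in R:u\succ v\}$, and \emph{unblocked} if it is blocked in no matroid. The unblocked elements of $R$ are independent in every matroid. A blocked element stays blocked, so the algorithm never needs an element that it has given up.

\section{Analysis of the algorithms}\label{s:analysis}
From now on $L$ and $R$ are the final sets of Algorithm 2, and $W=w(L)$. For $v\in L$ let $\sigma_v$ be the probability that $v$ is unblocked at the end. This event does not depend on the coin of $v$. The analysis rests on the following lemma, which is proved in Section \ref{s:mainlemma}.

\begin{lemma}\label{l:main}
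(a) Every feasible set $O$ has $w(O)\le(1+\eps)W$.\\
(b) $\sum_{v\in L}w_v\sigma_v\ge(\eu^{-b}-14\eps)W$.
\end{lemma}

\begin{theorem}\label{t:matroid}
For every fixed $f\ge0$ and all large $k$, Algorithm 2 has ratio $c(f)k+O(\sqrt{k\log k})$ under any $k$ matroid constraints.
\end{theorem}
\begin{proof}
Only elements of $R$ are accepted, so $\E\,w(A)\le qW$. Also $\E\,w(S)=q\sum_{v\in L}w_v\sigma_v$. By Lemma \ref{l:main}(b) the expected utility is at least
\[
qW\big(\varphi(b)-14(1+f)\eps\big)\ \ge\ \frac Wk\big(\gamma-14(1+f)\eps\big).
\]
The last factor is positive for large $k$, and $W\ge\OPT/(1+\eps)$ by Lemma \ref{l:main}(a). \qed
\end{proof}

For conflict graphs there is no error term. The proof shows where the constant comes from.

\begin{theorem}\label{t:graph}
For every $k\ge1$ and $f\ge0$, Algorithm 1 has ratio $c(f)k$ on $(k+1)$-claw-free graphs.
\end{theorem}
\begin{proof}
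Let $G=\sum_vg_v$ and let $O$ be an independent set. Each $o\in O$ satisfies $w_o\le g_o+\sum_{u\in N^-(o)}g_u$. In the sum of these inequalities, $g_u$ occurs once if $u\in O$ and at most $k$ times otherwise. Hence $\OPT\le kG$.

For $u$ with $g_u>0$, put $X_u=-\sum_{v:\,u\in N^-(v)}\ln(1-p_v)$. Each such $v$ has $g_v<w_v$, so $X_u$ is finite. The vertex $u$ is held at the end with probability $p_u\eu^{-X_u}$. If $g_v>0$, then $\sum_{u\in N^-(v)}g_u=w_v-g_v\le(1-p_v)w_v$. Since $-(1-p)\ln(1-p)\le p$,
\[
\sum_{u:\,g_u>0}g_uX_u=-\sum_{v:\,0<g_v<w_v}(w_v-g_v)\ln(1-p_v)\le\sum_vp_vw_v=bG .
\]
The function $\varphi$ is convex and decreasing. By Jensen's inequality, the expected utility is
\[
\sum_{u:\,g_u>0}p_uw_u\,\varphi(X_u)=b\sum_{u:\,g_u>0}g_u\,\varphi(X_u)\ge b\,\varphi(b)\,G\ge\frac{\gamma}{k}\,\OPT .
\]
\qed
\end{proof}

\subsection{Proof of the main lemma}\label{s:mainlemma}
\subsubsection{Sketch} The prices keep the average depth at most one in each matroid. It follows that a listed element is blocked in at most $b$ matroids on average. A union bound would now give $1-b$ in place of $\eu^{-b}$, which leads back to the deterministic constant. To gain, we need the blocking events of different matroids to overlap. They need not overlap if each matroid blocks its own set of elements almost surely. We exclude this with a second moment bound.

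Every listed element has price below $kw_v$. Summing over $L$ gives
\begin{equation}\label{eq:budget}
\sum_{i}\int_0^\infty\sum_{v\in L_\theta}d_{i,\theta}(v)\,d\theta\ \le\ \sum_{i}\int_0^\infty\sum_{v\in L_\theta}\psi\big(d_{i,\theta}(v)\big)\,d\theta\ \le\ kW .
\end{equation}

\subsubsection{The weight of the list} Let $O$ be feasible. For $o\in O$ define $D_{i,\theta}(o)$ like the depth, but with respect to the final layers. We claim that
\[
\sum_i\int_0^\infty\psi\big(D_{i,\theta}(o)\big)\,d\theta\ge kw_o .
\]
If $o\notin L$, this holds because $D_{i,\theta}(o)\ge d_{i,\theta}(o)$ and $\pi(o)\ge kw_o$. If $o\in L$, it holds because $D_{i,\theta}(o)\ge1$ for all $i$ and all $\theta\le w_o$.

Fix $i$ and $\theta$. Layer $B_j$ spans at most $|B_j|$ elements of $O$, so
\[
\sum_{o\in O}\psi\big(D_{i,\theta}(o)\big)\le\sum_{j\ge1}\big(\psi(j)-\psi(j-1)\big)|B_j|=\sum_{v\in L_\theta}\Big(1+\eps\,\psi\big(d_{i,\theta}(v)\big)\Big).
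\]
Integrate over $\theta$, sum over $i$ and apply \eqref{eq:budget}. This gives $k\,w(O)\le kW+\eps kW$, which is part (a).

\subsubsection{Sampling from layers}
\begin{lemma}\label{l:sample}
Let $B_1,\dots,B_m$ be disjoint independent sets of a matroid with rank function $r$. Let $Y$ contain each of their elements independently with probability $p$. Then
\[
\E\big[|Y|-r(Y)\big]\le p^2\sum_j(j-1)|B_j| .
\]
\end{lemma}
\begin{proof}
Let $Y_j=Y\cap(B_j\cup\dots\cup B_m)$ and $Y_{m+1}=\emptyset$. Condition on $Y_{j+1}$. Extend a basis of $Y_{j+1}$ by a set $B'\subseteq B_j$ to a basis of $Y_{j+1}\cup B_j$. Then $|B_j\setminus B'|\le|Y_{j+1}|$ and $r(Y_j)\ge r(Y_{j+1})+|Y\cap B'|$. So $|Y_j|-r(Y_j)$ exceeds $|Y_{j+1}|-r(Y_{j+1})$ by at most $|Y\cap(B_j\setminus B')|$. The conditional mean of this quantity is at most $p|Y_{j+1}|$. Now sum over $j$, using $\E|Y_{j+1}|=p\sum_{h>j}|B_h|$. \qed
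\end{proof}

\subsubsection{Two moment bounds} For $v\in L$ let $s_i(v)$ be the probability that $v$ is blocked in $\mathcal M_i$ at the end. Put $R_\theta=R\cap L_\theta$. The set $L_\theta$ is an initial segment of $L$ in the order $\succ$. Hence exactly $|R_\theta|-r_i(R_\theta)$ elements of $R_\theta$ are blocked in $\mathcal M_i$. Lemma \ref{l:sample} gives
\[
q\sum_{v\in L_\theta}s_i(v)\le q^2\sum_{v\in L_\theta}d_{i,\theta}(v).
\]
Integrating, summing over $i$ and using \eqref{eq:budget}, we obtain
\begin{equation}\label{eq:first}
\sum_{v\in L}w_v\sum_is_i(v)\le qkW=bW .
\end{equation}

For the second moment, fix $i$ and $\theta$. Let $R'_\theta$ be an independent copy of $R_\theta$, and let $C=\spn_i(R_\theta)\cap\spn_i(R'_\theta)$. Every $v\in L_\theta$ has $s_i(v)^2\le\Pr[v\in C]$. By submodularity of rank,
\begin{align*}
r_i(C)&\le r_i(R_\theta)+r_i(R'_\theta)-r_i(R_\theta\cup R'_\theta)\\
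&\le|R_\theta\cap R'_\theta|+\big(|R_\theta\cup R'_\theta|-r_i(R_\theta\cup R'_\theta)\big).
\end{align*}
The union is an independent sample with probability at most $2q$. So Lemma \ref{l:sample} yields
\[
\E\,r_i(C)\le q^2|L_\theta|+4q^2\sum_{v\in L_\theta}d_{i,\theta}(v).
\]
Let $J=\lceil4\ln k/\eps\rceil$. Each of the first $J$ layers has at most $r_i(C)$ elements in $C$. All other elements of $L_\theta$ have depth at least $J$. Therefore
\[
\sum_{v\in L_\theta}s_i(v)^2\le\E|L_\theta\cap C|\le J\,\E\,r_i(C)+\frac1{\psi(J)}\sum_{v\in L_\theta}\psi\big(d_{i,\theta}(v)\big).
\]
We have $1/k\le\eps\le1$ and $J\le4\eps k+1$. Also $(1+\eps)^J\ge\eu^{\eps J/2}\ge k^2$, so $\psi(J)\ge k^2/2$. Integrating and summing as before gives
\begin{equation}\label{eq:second}
\sum_{v\in L}w_v\sum_is_i(v)^2\le\Big(5Jq^2k+\frac k{\psi(J)}\Big)W\le\Big(20\eps+\frac7k\Big)W\le27\eps W .
\end{equation}

\subsubsection{Combining the matroids} The event that $v$ is not blocked in $\mathcal M_i$ is nonincreasing in $R$. We use Harris's inequality, and then the bound $0\le\eu^{-s}-(1-s)\le s^2/2$ in each factor:
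\[
\sigma_v\ge\prod_i\big(1-s_i(v)\big)\ge\exp\Big(-\sum_is_i(v)\Big)-\frac12\sum_is_i(v)^2 .
\]
Multiply by $w_v$ and sum over $L$. By \eqref{eq:first} and Jensen's inequality, the first term contributes at least $\eu^{-b}W$. By \eqref{eq:second}, the second removes at most $14\eps W$. This proves part (b) and completes the proof of Lemma \ref{l:main}.

\section{Lower Bound}\label{s:lower}
\begin{theorem}\label{t:lower}
Fix $f\ge0$ and $\eta>0$. For all large $k$, no randomized algorithm has ratio $(c(f)-\eta)k$ on $(k+1)$-claw-free graphs.
\end{theorem}

\subsubsection{Sketch} The proof has three parts.
\begin{enumerate}
\item We build a random graph in generations. Each vertex conflicts with many much lighter vertices of earlier generations. The utility of an algorithm is then governed by the fractions $a_1,a_2,\dots$ of the generations that it accepts.
\item The probability of a conflict decays geometrically with the distance between generations. For this choice, a telescoping sum shows that no sequence $a_1,a_2,\dots$ is much better than a constant one.
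\item We replace each vertex by a block that contains a large hidden independent set. This multiplies the optimum and makes the graph claw-free.
\end{enumerate}
We begin with the second part. Let $d$ be a large integer, and put
\[
\delta=d^{-3},\qquad T=d^4,\qquad \kappa_j=d\delta(1-\delta)^{j-1}\quad(j\ge1).
\]
Note that $\sum_j\kappa_j=d$.

\subsection{An inequality for sequences}
\begin{lemma}\label{l:seq}
Let $a_1,\dots,a_T\in[0,1]$, and let $X_s=\sum_{t=s+1}^T\kappa_{t-s}a_t$ for $0\le s\le T$. Then
\[
\sum_{s=1}^Ta_s\varphi(X_s)\le\gamma d^3+2(1+f)d^2 .
\]
\end{lemma}
\begin{proof}
We have $0\le X_s\le d$ and $X_{s-1}=d\delta a_s+(1-\delta)X_s$. With $\Delta_s=X_{s-1}-X_s$, this gives
\[
a_s=\frac{X_s}d+\frac{\Delta_s}{d\delta},\qquad|\Delta_s|\le d\delta .
\]
Let $\varphi_+=\max\{\varphi,0\}$. On $[0,\infty)$ this function is $(1+f)$-Lipschitz and at most $\eu^{-x}$. Hence
\[
\Delta_s\varphi_+(X_s)\le\int_{X_s}^{X_{s-1}}\varphi_+(x)\,dx+\frac{1+f}2(d\delta)^2 .
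\]
The oriented integrals add up to $\int_0^{X_0}\varphi_+\le1$. Since $X_s\varphi_+(X_s)\le\gamma$,
\[
\sum_sa_s\varphi_+(X_s)\le\frac{\gamma T}d+\frac1{d\delta}+\frac{1+f}2\,Td\delta=\gamma d^3+d^2+\frac{1+f}2d^2 .
\]
\qed
\end{proof}

\subsection{Construction of the graph}
\subsubsection{Generations} Let $M=T^4$. The random graph $H$ has generations $V_1,\dots,V_T$, which arrive in this order. Generation $V_t$ has $n_t=M^{T-t}$ vertices, each of weight $1/n_t$. For each $s<t$ and each $u\in V_s$ independently, with probability $\kappa_{t-s}$ we join $u$ to one uniformly random vertex of $V_t$. There are no other edges. The total weight is $T$.

\begin{lemma}\label{l:gen}
Every online algorithm has expected utility at most $\gamma d^3+3(1+f)d^2$ on $H$.
\end{lemma}
\begin{proof}
We may fix the coins of the algorithm. Let $a_t$ be the weight that it accepts from $V_t$. For $t\ge s$, let $h_{s,t}$ be the weight of the vertices of $V_s$ held after generation $t$. Then $h_{s,s}\le a_s$.

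Fix $s<t$ and condition on everything before generation $t$. For $v\in V_t$, let $Z_v$ be the weight of its neighbors in $V_s$ that are held after generation $t-1$. Then $n_sZ_v$ is binomial. The variable $Z_v$ has mean $\mu=\kappa_{t-s}h_{s,t-1}/n_t$ and variance at most $1/(n_sn_t)$. Hence
\[
\xi_{s,t}=\sum_{v\in V_t}|Z_v-\mu|\qquad\text{satisfies}\qquad\E\,\xi_{s,t}\le\sqrt{n_t/n_s}\le T^{-2}.
\]
The algorithm accepts $a_tn_t$ vertices of $V_t$. Their neighborhoods in $V_s$ are disjoint, and none of these neighbors is held afterwards. So, whichever vertices it accepts,
\[
h_{s,t}\le(1-\kappa_{t-s}a_t)\,h_{s,t-1}+\xi_{s,t}.
\]
Iterating gives $h_{s,T}\le a_s\eu^{-X_s}+\sum_{t>s}\xi_{s,t}$. The utility is therefore
\[
\sum_s\big((1+f)h_{s,T}-fa_s\big)\le\sum_sa_s\varphi(X_s)+(1+f)\sum_{s<t}\xi_{s,t}.
\]
Lemma \ref{l:seq} bounds the first sum on the right for every outcome. The last term has mean at most $1+f$. \qed
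\end{proof}

\subsubsection{Limiting the later neighbors} Let $D=\lceil d+d^{2/3}\rceil$. Form $H'$ by keeping, for each vertex, only its first $D$ edges to later vertices. In $H$, the number of such edges at a vertex is a sum of independent indicators with mean at most $d$. By the Chernoff bound it exceeds $D$ with probability at most $\exp(-d^{1/3}/3)$.

An algorithm for $H'$ can be run on $H$ if we also cancel each vertex when its $(D+1)$st later neighbor arrives. The expected cost of doing so is at most $(1+f)T\exp(-d^{1/3}/3)$. By Lemma \ref{l:gen}, for large $d$ every online algorithm on $H'$ has expected utility at most
\begin{equation}\label{eq:Hprime}
\gamma d^3+4(1+f)d^2 .
\end{equation}

\subsubsection{Blocks} Let $N$ be the number of vertices of $H'$. It depends only on $d$. For large $k$ put
\[
\ell=\Big\lfloor\frac{k-N}{D+1}\Big\rfloor,\qquad m=\ell T .
\]
The final graph $H^*$ replaces each vertex $v$ of $H'$ by a \emph{block} of $\ell$ consecutive \emph{batches}. A batch is a clique of $m$ vertices of weight $w_v$. In each batch, one vertex chosen independently and uniformly is \emph{hidden}, and the others are \emph{decoys}. Suppose batch $P$ arrives before batch $Q$, and they lie in the same block or in blocks that are adjacent in $H'$. Then every decoy of $P$ is joined to every vertex of $Q$. There are no other edges.

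The hidden vertices form an independent set, so $\OPT\ge\ell T$.

The graph $H^*$ is $(k+1)$-claw-free. Consider an independent set in the neighborhood of a vertex $x$. It has at most one vertex in each batch. So it has at most $(D+1)\ell$ vertices in the block of $x$ and in later blocks. The neighbors of $x$ in earlier blocks are decoys, and the decoys of a block form a clique. These blocks contribute at most $N$ more vertices, for a total of at most $k$.

Now run any algorithm on $H^*$, and split its utility between hidden vertices and decoys. At the end of a batch it holds at most one vertex of that batch. Nothing it has seen so far depends on which vertex of the batch is hidden. So the hidden vertices contribute at most $\ell T/m=1$ in expectation.

To bound the decoys, define an online algorithm for $H'$. When $v$ arrives, it generates the block of $v$ and feeds it to the given algorithm. It accepts $v$ if a decoy of this block is held at the end of the block, and it cancels $v$ when that decoy is canceled. This is feasible because decoys of adjacent blocks are adjacent. At most one decoy of a block is held at the end of the block, and every other accepted decoy of it contributes at most $0$. Hence the expected contribution of the decoys is at most \eqref{eq:Hprime}.

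On some realization of $H^*$, the ratio of the algorithm is thus at least
\[
\frac{\ell d^4}{\gamma d^3+4(1+f)d^2+1}.
\]
For fixed $d$, we have $\ell/k\to1/(D+1)$ as $k\to\infty$. Also $d/(D+1)\to1$ as $d\to\infty$. Choosing $d$ and then $k$ large makes the bound exceed $(1/\gamma-\eta)k$. This proves Theorem \ref{t:lower}.

\section{Extending to submodular utilities and expensive cancellations}\label{s:ext}
\subsection{Submodular utilities}
Let $f=0$, and let the utility be $F(S)$ for a nonnegative submodular function $F$. The function need not be monotone, and it can be queried on sets of elements that have arrived. Write $F(v\mid Y)=F(Y\cup\{v\})-F(Y)$.

\begin{theorem}\label{t:submod}
For all large $k$ there is a randomized preemptive algorithm with ratio $\eu k+O(\sqrt{k\log k})$ for maximizing $F$ under $k$ matroid constraints.
\end{theorem}
\begin{proof}
Run Algorithm 2 with $b=1$. Let $R_{<v}$ be the sample just before $v$ arrives. Give $v$ the weight $w_v=\E\,F(v\mid R_{<v})$, and discard $v$ if $w_v\le0$. The expectation is over the coins. We compute it exactly, and make no claim about running time here. By induction the weights and the list are deterministic, so Lemma \ref{l:main} applies.

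Since $S\subseteq R$, submodularity gives $F(S)\ge F(\emptyset)+\sum_{v\in S}F(v\mid R_{<v})$. Both $F(v\mid R_{<v})$ and the indicator that $v$ is unblocked are nonincreasing functions of $R\setminus\{v\}$. By Harris's inequality and Lemma \ref{l:main}(b),
\[
\E\,F(S)\ge F(\emptyset)+q\sum_{v\in L}w_v\sigma_v\ge F(\emptyset)+\frac{\eu^{-1}-14\eps}{k}\,W .
\]

Let $O$ be optimal. Submodularity also gives $F(O\cup R)\le F(R)+\sum_{o\in O\setminus R}F(o\mid R_{<o})$. We have $\E\,F(R)=F(\emptyset)+qW$, and the event $o\notin R$ is independent of $R_{<o}$. Lemma \ref{l:main}(a), applied to the elements of $O$ with positive weight, yields
\[
\E\,F(O\cup R)\le F(\emptyset)+(q+1+\eps)W .
\]
We now use \cite[Lemma 2.2]{BFNS14}: if $g$ is nonnegative and submodular, and a random set $R$ contains each element with probability at most $q$, then $\E\,g(R)\ge(1-q)g(\emptyset)$. Taking $g(Y)=F(O\cup Y)$ gives $\E\,F(O\cup R)\ge(1-q)F(O)$. For large $k$ these bounds combine to
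\[
\E\,F(S)\ge\frac{(\eu^{-1}-14\eps)(1-1/k)}{k\,(1+\eps+1/k)}\,F(O).
\]
\qed
\end{proof}

\subsection{Expensive cancellations}
Suppose that each bid is a set of $k$ items and that held bids must be disjoint. Call the instance \emph{linear} if any two bids share at most one item. For $k=2$ this is matching in a simple graph.

\begin{theorem}\label{t:large}
For every fixed $k\ge2$, the optimal randomized ratio on linear instances is $(1+o(1))\ln f$ as $f\to\infty$.
\end{theorem}

We need a rounding lemma. Its rule is that of Blikstad et al.\ \cite{BSVW24}, who treat graphs. We include a proof for general $k$.

\begin{lemma}\label{l:round}
For every $k$ and $\eta\in(0,1)$ there is $\tau>0$ with the following property. Suppose the bids of a linear instance arrive with deterministic numbers $x_v\in[0,\tau]$, and $\sum_{v\ni a}x_v\le1-\eta$ for every item $a$. Then disjoint bids can be selected online, without cancellation, so that each $v$ is selected with probability at least $(1-\eta)x_v$.
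\end{lemma}
\begin{proof}
Constants in $O(\cdot)$ depend only on $k$ and $\eta$. Each item starts with $Q_a=1$. When $v$ arrives, put $P_v=x_v/\prod_{a\in v}Q_a$ if all its items are unsold and have $Q_a\ge\eta/2$. Otherwise put $P_v=0$. Select $v$ with probability $P_v$, and multiply $Q_a$ by $1-P_v$ for each $a\in v$. For small $\tau$ we have $P_v=O(\tau)\le1/2$. Hence $Z_a=\mathbf 1[a\text{ unsold}]/Q_a$ never exceeds $4/\eta$.

Consider a product of the variables $Z_a$ for at most $2k$ distinct items, each variable frozen at its own fixed time. A bid that contains $j\ge1$ of the unfrozen items multiplies the product by $(1-P_v)^{1-j}$ in conditional expectation. By linearity, only $O(1)$ bids have $j\ge2$. So every such product has mean between $1$ and $1+O(\tau)$.

Let $Z_a^v$ be the value of $Z_a$ just before $v$ arrives, and put
\[
Y_a=\sum_{v\ni a}x_v\prod_{a'\in v\setminus\{a\}}Z^v_{a'} .
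\]
The sets $v\setminus\{a\}$ in this sum are disjoint. It follows that $\E\,Y_a\le1-\eta+O(\tau)$ and $\operatorname{Var}Y_a=O(\tau)$. A bid $v\ni a$ lowers $Q_a$ by $P_vQ_a$, which is at most its term in $Y_a$. Thus $Q_a\ge1-Y_a$ at all times. By Chebyshev's inequality, the probability that $Q_a$ ever falls below $\eta/2$ is $O(\tau)$. Unless this has happened to an item of $v$, we have $P_v=x_v\prod_{a\in v}Z_a^v$. The product is bounded and has mean at least $1$. Hence $\E\,P_v\ge(1-O(\tau))x_v$. \qed
\end{proof}

\begin{proof}[of Theorem \ref{t:large}]
Bids that share one item and are otherwise disjoint encode the single item problem. The lower bound therefore follows from \cite{AK09}.

For the upper bound, first suppose that all weights lie in $[1,\eu^B]$. We show how to earn $(1-o(1))\OPT/B$ without cancellation, as $B\to\infty$. Give each item the price $y_a=1/B$. When $v$ arrives, put
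\[
\bar w_v=w_v+k/B,\qquad g_v=\max\Big\{0,\ \bar w_v-\sum_{a\in v}y_a\Big\},
\]
and multiply the prices of its items by $\bar w_v/(\bar w_v-g_v)$. This raises their sum by $g_v$, and afterwards $\sum_{a\in v}(y_a-1/B)\ge w_v$. Hence $\sum_vg_v\ge\OPT$.

The update raises each of these values $\ln y_a$ by at least $g_v/\bar w_v$, and no price exceeds $\eu^B+k/B$. So
\[
\sum_{v\ni a}g_v/\bar w_v\le\Lambda:=\ln(B\eu^B+k)=(1+o(1))B .
\]
Fix $\eta>0$. For large $B$, Lemma \ref{l:round} applies to $x_v=(1-\eta)g_v/(\Lambda\bar w_v)$, since $x_v\le1/\Lambda$. The selected bids have expected weight at least $(1-\eta)^2\OPT/(\Lambda(1+k/B))$. As $\eta$ is arbitrary, the claim follows.

For general weights, let $B=\sqrt{\ln f}$ and $P=B+\ln(B(1+f))$. Draw $U$ uniformly from $[0,P)$. For each integer $n$, \emph{band} $n$ consists of the bids with $\ln w_v\in[U+nP,\,U+nP+B]$. Reject all bids outside the bands. Run a separate copy of the procedure above on each band, after scaling its weights. Let $R$ be the set of all selected bids. Each bid lies in a band with probability $B/P$, so $\E\,w(R)\ge(1-o(1))\OPT/P$.

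Hold those bids of $R$ that meet no selected bid of a higher band. This set is feasible, and a bid that leaves it never returns. A selected bid $v$ meets at most $k$ selected bids in each lower band. For large $f$, their total weight is at most
\[
kw_v\sum_{j\ge1}\eu^{B-jP}\le\frac{2kw_v}{B(1+f)} .
\]
The utility is therefore at least $w(R)-(1+f)\,w(R\setminus S)\ge(1-2k/B)\,w(R)$. Since $P=(1+o(1))\ln f$, the theorem follows. \qed
\end{proof}

\end{document}
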